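\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite,microtype,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Elementary Algorithm for Disjoint Balls of Maximum Total Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eppstein showed that nonoverlapping balls with $n$ given centers and maximum sum of radii can be found in time $O(n^{2-1/d})$ in any fixed dimension $d\ge2$, deterministically for Euclidean distance and in expectation for any convex distance function. His proof combines linear programming duality with known algorithms for nearest neighbors, geometric separators, and linear-time shortest paths. We give a short proof that assumes none of these results. One recursion computes the nearest neighbors, the relevant constraints, and the optimal radii together, and its only standard subroutines are sorting, binary heaps, and breadth-first search. The algorithm is deterministic for every convex distance function. It also accommodates a lower bound on the radii in the same time, answering a question of Eppstein.
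\end{abstract}

\section{Introduction}

Suppose that a ball is to be placed around each point of a finite set, with no two balls overlapping. We study the problem of making the total radius of the balls as large as possible.

\begin{definition}
Let $P$ be a set of $n\ge2$ points of $\mathbb R^d$, with distances measured by a norm $\|\cdot\|$ (equivalently, by the \emph{convex distance function} of a centrally symmetric convex body). Radii $r_p\ge0$, for $p\in P$, are \emph{feasible} if $r_p+r_q\le\|p-q\|$ whenever $p\ne q$. They are \emph{optimal} if they maximize $\sum_p r_p$ among all feasible radii.
\end{definition}

The main theorem of Eppstein~\cite[Sec.~6.5]{Epp16} states that, for fixed $d\ge2$, optimal radii can be found in time $O(n^{2-1/d})$ for the Euclidean norm, and in the same randomized expected time for other norms. Its proof passes from radii to cycle covers by linear programming duality and half-integrality, and from cycle covers to perfect matchings. It then calls on Vaidya's all-nearest-neighbors algorithm~\cite{Vai89}, Teng's separator theorems~\cite{Ten91}, their Euclidean derandomization by Eppstein, Miller, and Teng~\cite{EMT95}, and the linear-time shortest path algorithm of Henzinger, Klein, Rao, and Subramanian~\cite{HKRS97}. We know of no other earlier proof. In this paper we prove the theorem from first principles.

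\subsection{New results}

Our contributions are as follows.
\begin{itemize}
\item We start with balls that are too large and minimize the amount by which they shrink. Optimality then follows from a one-line inequality, without cycle covers, half-integrality, or the duality theorem.
\item We cut the points with a sphere, chosen by sorting and without knowledge of any radii. The same recursion can therefore find the nearest neighbors and the optimal radii, and it is deterministic for every norm.
\item We find shortest paths in linear time by a three-case recursive procedure on a binary tree, analyzed by a telescoping sum. This replaces the recursive divisions and the charging scheme of~\cite{HKRS97}. It serves only to save a logarithm: with Dijkstra's algorithm in place of Section~\ref{sec:paths}, the rest of the proof gives time $O(n^{2-1/d}\log n)$.
\item We obtain the same $O(n^{2-1/d})$ bound when all radii must be at least a given threshold, a case left open in~\cite[Sec.~7]{Epp16}.
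\end{itemize}
As in~\cite{Epp16}, each arithmetic operation, comparison, and distance evaluation has unit cost. The dimension and the norm are fixed, and constants may depend on both. Balls are closed, and balls and spheres are those of the given norm.

\subsection{Related research}

Although we cite no result in our proofs, many of their ideas come from earlier work. Restricting to intersecting nearest-neighbor balls, doubling each point, and averaging its two dual values are all from~\cite{Epp16}. Covers as certificates for matchings are due to Egerv\'ary~\cite{Ege31}, and Lemma~\ref{lem:repair} is a step of Kuhn's Hungarian method~\cite{Kuh55}. Repairing a recursive solution along a separator was used for matching by Lipton and Tarjan~\cite{LT80} and Varadarajan~\cite{Var98}, and for nearest neighbors by Frieze, Miller, and Teng~\cite{FMT92}. The packing bounds of Section~\ref{sec:spheres} are standard~\cite{Ten91}. Our sphere is a deterministic variant of the concentric separators of Smith and Wormald~\cite{SW98}, Chan~\cite{Cha03}, and Har-Peled~\cite{Har11}, whose count of small and large balls we follow. Har-Peled and Mazumdar~\cite{HM05} used coordinate quantiles to locate a dense cluster, as we do.

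The idea of working for a limited time within a region, and charging wasted work to its boundary, belongs to Henzinger et al.~\cite{HKRS97}; our contribution is the simpler procedure and analysis. Tazari and M\"uller-Hannemann~\cite{TM09} handled the splitting of high-degree vertices for that algorithm in minor-closed classes. Gudmundsson, Sha, and Wong~\cite{GSW26} recently extended it to balls of bounded ply by building a recursive division in linear time. We can afford slower preprocessing, because we search each graph many times.

\section{From covers to radii}

Let $\delta_p$ be the distance from $p$ to its nearest neighbor in $P$, and let $B_p$ be the \emph{nearest-neighbor ball}, with center $p$ and radius $\delta_p$. Feasible radii satisfy $r_p\le\delta_p$, so they arise by shrinking these balls. The balls $B_p$ and $B_q$ must shrink by a total of at least
\[ w_{pq}=\delta_p+\delta_q-\|p-q\|. \]

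\begin{definition}
The bipartite graph $G(P)$ has a left vertex $p^-$ and a right vertex $p^+$ for each $p\in P$. It has an edge $p^-q^+$ of weight $w_{pq}$ whenever $p\ne q$ and $w_{pq}\ge0$, that is, whenever $B_p$ meets another ball $B_q$.

Given values $y(v)\ge0$ on the vertices, the \emph{slack} of an edge $uv$ is $y(u)+y(v)$ minus its weight. We call $y$ a \emph{cover} if no slack is negative. A \emph{state} $(y,M)$ consists of a cover $y$ and a matching $M$ whose edges have slack zero. A \emph{defect} of the state is an unmatched vertex $v$ with $y(v)>0$.
\end{definition}

\begin{lemma}\label{lem:radii}
If a state $(y,M)$ has no defects, then the radii
$r_p=\max\{0,\ \delta_p-\frac12(y(p^-)+y(p^+))\}$
are optimal.
\end{lemma}

\begin{proof}
For all $p\ne q$ we have $y(p^-)+y(q^+)\ge w_{pq}$, since $w_{pq}<0$ for non-edges. If $r_p$ and $r_q$ are both positive, averaging this inequality with the one for $q,p$ gives $r_p+r_q\le\|p-q\|$. If, say, $r_p=0$, then $r_p+r_q\le\delta_q\le\|p-q\|$. So the radii are feasible.

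Any feasible radii $r'$ define a cover $y'(p^\pm)=\delta_p-r'_p$. Writing $w(M)$ for the weight of $M$, we get
\[ 2\sum_p(\delta_p-r'_p)=\sum_v y'(v)\ \ge\ w(M)=\sum_v y(v)\ \ge\ 2\sum_p(\delta_p-r_p). \qedhere \]
\end{proof}

\begin{lemma}\label{lem:repair}
If a state has defects, their number can be reduced in linear time plus the time to compute single-source distances in an orientation of $G(P)$ with nonnegative edge lengths.
\end{lemma}

\begin{proof}
Let $a$ be a defect, by symmetry a left vertex. Direct the matched edges leftward and the others rightward, use slacks as lengths, and let $D(v)$ be the distance from $a$ to $v$. Let $\Delta$ be the least of the numbers $D(u)+y(u)$ for left vertices $u$ and $D(v)$ for unmatched right vertices $v$, and let it be attained at $b$. Find a shortest path $\pi$ from $a$ to $b$, by breadth-first search on the edges along which $D$ increases by exactly the edge length. Put $f(v)=\max\{0,\Delta-D(v)\}$. Subtract $f$ from $y$ on the left, and add $f$ to $y$ on the right.

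By the choice of $\Delta$, no value becomes negative and no unmatched vertex gains value. The slack of an edge with left end $u$ and right end $v$ falls by $f(u)-f(v)$. For a matched edge this is zero, because the edge has length zero and is the only one entering $u$. For an unmatched edge it is at most the old slack, because $D(v)\le D(u)+\operatorname{slack}(uv)$. On $\pi$, where $D\le\Delta$, it equals the old slack. Thus $y$ is still a cover, and the edges of $M$ and $\pi$ have slack zero.

Now exchange the matched and unmatched edges of $\pi$. Every vertex of $\pi$ ends up matched, except for $b$ if it is a left vertex, and in that case $y(b)$ has become zero. So $a$ is no longer a defect, and there is no new defect.
\end{proof}

\section{Cutting with spheres}\label{sec:spheres}

We scale the coordinates so that $\|x\|\ge\max_i|x_i|$, and normalize volume so that a ball of radius $s$ has volume $s^d$. Put $\tau=3^d+1$.

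\begin{definition}
A family of balls has \emph{ply at most $\tau$} if no point lies in more than $\tau$ of them.
\end{definition}

\begin{lemma}\label{lem:ply}
The nearest-neighbor balls of any point set have ply at most $\tau$.
\end{lemma}

\begin{proof}
Suppose that $B_p$ and $B_q$ contain $z$, where $p=z+\alpha u$ and $q=z+\beta v$ are distinct, $u$ and $v$ are unit vectors, and $\alpha\ge\beta>0$. Then
$\alpha\le\delta_p\le\|\alpha u-\beta v\|\le(\alpha-\beta)+\beta\|u-v\|$,
so $\|u-v\|\ge1$. Balls of radius $1/2$ around these unit vectors have disjoint interiors and lie in a ball of radius $3/2$, so there are at most $3^d$ of them. At most one further ball is centered at $z$.
\end{proof}

\begin{lemma}\label{lem:pack}
In a family of ply at most $\tau$, at most $\tau V/s^d$ balls of radius at least $s>0$ meet a set $X$, where $V$ is the volume of the set of points within distance $2s$ of $X$.
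\end{lemma}

\begin{proof}
Scale each such ball down to radius $s$, about a point that it shares with $X$. Each new ball lies inside the old one and within distance $2s$ of $X$, so their volumes total at most $\tau V$.
\end{proof}

In particular, $B_p$ meets at most $3^d\tau$ nearest-neighbor balls at least as large as itself. Hence $G(P)$ has $O(n)$ edges.

\begin{lemma}\label{lem:sphere}
There is a constant $\varepsilon>0$ such that, given a set $Z$ of $m\ge2$ points, we can find in time $O(m\log m)$ a sphere $\Sigma$ with the following properties. At least $\varepsilon m$ points of $Z$ lie inside or on $\Sigma$, and at least $\varepsilon m$ lie outside. In every family of ply at most $\tau$, only $O(m^{1-1/d})$ balls meet both $\Sigma$ and~$Z$.
\end{lemma}

\begin{proof}
Let $k=\lceil m/(4d)\rceil$, and form the box that extends, in each coordinate, from the $k$th smallest to the $k$th largest value among the points. It omits at most $2d(k-1)<m/2$ points. It therefore holds at least two, and its longest side has length $L>0$. Divide it into $O(1)$ boxes of diameter at most $L/8$, and let $o$ be a point of $Z$ in the fullest one. Any ball centered at $o$ with radius in $[L/8,3L/8]$ contains the $\Omega(m)$ points of this small box. Being narrower than $L$, it misses either the first $k$ or the last $k$ points in the direction of the longest side. So every such radius gives a balanced split.

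Let $t=\lceil m^{1/d}\rceil$ and $s=L/(16t)$, and divide $[L/8,3L/8)$ into $t$ half-open intervals of length $4s$. By sorting the distances from $o$ to the points of $Z$, find an interval that contains at most $m/t$ of them. Let $\sigma$ be its midpoint, and let $\Sigma$ have center $o$ and radius $\sigma$. A ball of radius less than $s$ that meets both $\Sigma$ and $Z$ contains one of these at most $m/t$ points, so there are at most $\tau m/t$ such balls. By Lemma~\ref{lem:pack}, the number of larger balls that meet $\Sigma$ is at most
\[ \tau\,\frac{(\sigma+2s)^d-(\sigma-2s)^d}{s^d}\le 4d\tau(6t)^{d-1}. \]
Both bounds are $O(m^{1-1/d})$.
\end{proof}

Splitting $Z$ repeatedly by this lemma, down to single points, produces a binary \emph{cutting tree}. We identify each node $R$ with its set of points. Sizes fall by a factor of at least $1/(1-\varepsilon)$ at each step down the tree. Thus each point belongs to $O(1)$ nodes with size in $[2^i,2^{i+1})$, and there are $O(m/2^i)$ such nodes. Summing over $i$, for a constant $c$,
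\begin{equation}\label{eq:sum}
\sum_R|R|^c=\begin{cases}O(m)&\text{if }c<1,\\ O(m^c)&\text{if }c>1.\end{cases}
\end{equation}

\section{Shortest paths in linear time}\label{sec:paths}

To supply the distances needed in Lemma~\ref{lem:repair}, we spread $G(P)$ over a cutting tree and search it one subtree at a time.

\begin{definition}
The \emph{budget} $W(R)$ of a node $R$ is the largest power of two that is at most $|R|^{1/(2d)}$.
\end{definition}

If $C$ is a child of $R$, then $W(R)/W(C)$ is a positive integer bounded by a constant. Because sizes fall geometrically, the budgets along any downward path from $R$ sum to $O(W(R))$.

\subsection{Spreading the graph over a tree}

For each edge $p^-q^+$ of $G(P)$, call the point $(\delta_q p+\delta_p q)/(\delta_p+\delta_q)$ of $B_p\cap B_q$ its \emph{witness}. Build a cutting tree $T$ for the set of $O(n)$ distinct witnesses. For each vertex $v$ of $G(P)$, let $T_v$ be the smallest connected subgraph of $T$ that contains the witnesses of all edges at $v$.

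Define a graph $H$ as follows. Place a copy of $v$ at each node of $T_v$, and join copies of $v$ at adjacent nodes by an edge, called a \emph{link}. For each edge $uv$ of $G(P)$, join the copies of $u$ and $v$ at the leaf holding its witness. Contracting the links turns $H$ back into $G(P)$. Building $T$ takes time $O(n\log^2n)$, and the trees $T_v$ are found in time $O(n\log n)$ by walking upward from the witnesses.

Let $X_R$ be the set of copies at $R$. Each edge of $H$ joins copies at the same node or at adjacent nodes. If $p^-$ or $p^+$ has a copy at $R$, then $B_p$ contains a point of $R$, so $|X_R|\le2\tau|R|$. Each copy has at most three links, and all other edges lie within leaves, so $H$ has bounded degree.

\begin{lemma}\label{lem:budget}
$\sum_R(|X_R|+1)W(R)=O(n)$. In particular, $H$ has size $O(n)$.
\end{lemma}

\begin{proof}
Call $R$ a \emph{fork} of $T_v$ if both of its children are in $T_v$. Either $T_v$ is a single leaf, or it is covered by downward paths, two starting at each fork. The budgets in $T_v$ therefore sum to $O(1)$ plus $O(W(R))$ for each fork $R$. If $R$ is a fork for $v=p^\pm$, then $B_p$ contains points from both children of $R$, and so meets the sphere that splits $R$. By Lemma~\ref{lem:sphere} this happens for $O(|R|^{1-1/d})$ vertices $v$. The whole sum is thus $O(n+\sum_R|R|^{1-1/(2d)})$, which is $O(n)$ by~\eqref{eq:sum}.
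\end{proof}

\subsection{Searching in batches}

\begin{lemma}\label{lem:paths}
Given $T$ and $H$, single-source distances in any orientation of $G(P)$ with nonnegative edge lengths can be computed in time $O(n)$.
\end{lemma}

\begin{proof}
Give the links length zero in both directions. It suffices to find the distance $D(x)$ to each vertex $x$ of $H$ from one copy of the source. As usual, we maintain a \emph{label} at each vertex, an upper bound on its distance. Initially the source has label $0$ and is \emph{active}, and the other vertices have label $\infty$ and are inactive. To \emph{scan} an active vertex $x$, make it inactive and relax its outgoing edges: whenever the label of $x$ plus the length of an edge $xx'$ is less than the label of $x'$, lower that label to this sum and make $x'$ active. Once no vertex is active, no edge can lower a label, so the labels are the distances.

Let $V_R$ be the set of copies at $R$ and its descendants. We \emph{visit} the root repeatedly until no vertex is active, where a visit to $R$ does the following.
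\begin{enumerate}
\item If $V_R$ has no active vertex, return. Otherwise let $x$ be one with the smallest label.
\item If $x\in X_R$, scan $x$.
\item If instead $x\in V_C$ for a child $C$ of $R$, make a \emph{batch} of $W(R)/W(C)$ consecutive visits to $C$.
\end{enumerate}

\emph{The cost of a visit.}
Each node $R$ keeps the active vertices of $X_R$ in a binary heap, and records the smallest active label in $V_R$. A visit to $R$ ends by recomputing the records of the children of $R$ and then of $R$, each from that node's heap and its children's records. A scan in $X_R$ performs $O(1)$ heap operations at $R$, its children, and its parent. So a record can be out of date only during a visit to its own node, when it is not needed. Apart from recursive calls, a visit takes time $O(\log(2|R|))$. The worst-case time $t(R)$ of a visit thus satisfies
\[ \frac{t(R)}{W(R)}\le O\Bigl(\frac{\log(2|R|)}{|R|^{1/(2d)}}\Bigr)+\max_C\frac{t(C)}{W(C)}, \]
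where $C$ ranges over the children of $R$, if any. The first term has a bounded sum along every downward path, as sizes fall geometrically. Hence $t(R)=O(W(R))$.

\emph{Ready nodes.}
Call a vertex $x$ \emph{finished} once it has been scanned with label $D(x)$; it is never active again. Let $\mu(R)$ be the smallest distance of an unfinished vertex in $V_R$, or $\infty$ if there is none. Every active label in $V_R$ is at least $\mu(R)$. Call $R$ \emph{ready} if one of them equals $\mu(R)$. We make three observations.
\begin{enumerate}
\item[(a)] \emph{The root is ready whenever some vertex is active.} Take a shortest path to a nearest unfinished vertex. The first unfinished vertex on it is the source or follows a finished vertex. Its label is therefore its distance, which is $\mu(\mathrm{root})$, and it has not been scanned since receiving this label.

\item[(b)] \emph{A visit to a ready node $R$ either finishes a vertex of $X_R$ or starts a batch at a ready child.} The vertex $x$ of step~1 has label $\mu(R)$. This is a lower bound on $D(x)$, and on $\mu(C)$ if $x\in V_C$, so it equals them.

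\item[(c)] \emph{A node $R$ stops being ready at most $|X_R|+1$ times.} Suppose that $R$ is not ready. A scan inside $V_R$ then uses a label greater than $\mu(R)$. It assigns only labels greater than $\mu(R)$ and finishes no vertex at distance $\mu(R)$, so $R$ remains unready. A scan outside $V_R$ leaves $\mu(R)$ unchanged and affects $V_R$ only in $X_R$. It can make $R$ ready only by lowering the label of an unfinished vertex of $X_R$ to $\mu(R)$, which must be that vertex's final label. So $R$ changes from unready to ready at most $|X_R|$ times.
\end{enumerate}

\emph{The number of visits.}
Call a visit \emph{good} if its node is ready when it begins, and let $g(R)$ count the good visits to $R$. By (b), at most $|X_R|$ of them scan a vertex of $X_R$, and each of the others starts a batch at a ready child $C$. In particular each good visit finishes some vertex, so $g(R)$ is finite. By (c), all but at most $|X_C|+1$ of these batches at $C$ consist entirely of good visits. The number of these batches is therefore at most $g(C)W(C)/W(R)+|X_C|+1$, and
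\[ g(R)W(R)\le|X_R|W(R)+\sum_C\bigl(g(C)W(C)+(|X_C|+1)W(R)\bigr). \]
Sum over all nodes $R$. The terms $g(C)W(C)$ cancel, and $W(R)=O(W(C))$, so Lemma~\ref{lem:budget} gives $g(\mathrm{root})W(\mathrm{root})=O(n)$. By (a) every visit to the root is good, and each takes time $O(W(\mathrm{root}))$. The total time is $O(n)$.
\end{proof}

\section{Optimal radii by divide and conquer}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$ and every fixed norm on $\mathbb R^d$, optimal radii for a set $P$ of $n$ points can be computed deterministically in time $O(n^{2-1/d})$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:radii}, it suffices to compute the distances $\delta_p$, the graph $G(P)$, and a state without defects. Note that $w_{pq}\le\delta_p$, because $\delta_q\le\|p-q\|$. So setting $y(p^\pm)=\delta_p$ gives nonnegative slack to every edge at $p^-$ or $p^+$. If $n<2/\varepsilon$, we build $G(P)$ directly, start from these values and the empty matching, and remove the defects by Lemma~\ref{lem:repair}, all in constant time. Otherwise we proceed as follows.
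\begin{enumerate}
\item Split $P$ by the sphere $\Sigma$ of Lemma~\ref{lem:sphere}, with center $o$ and radius $\sigma$. Each part has at least two points. Solve the two parts recursively, as separate point sets.
\item Let $S$ consist of the points whose nearest-neighbor ball, within their own part, meets $\Sigma$. The test for this is $\bigl|\|p-o\|-\sigma\bigr|\le\delta_p$.
\item By comparing each point of $S$ with all of $P$, recompute first the distances $\delta_p$ for $p\in S$, and then the edges at the vertices of these points.
\item For each $p\in S$, unmatch $p^-$ and $p^+$ and set $y(p^\pm)=\delta_p$. Keep all other values and matched edges from the two recursive solutions.
\item Build $T$ and $H$ for $G(P)$, and remove the defects by Lemmas~\ref{lem:repair} and~\ref{lem:paths}.
\end{enumerate}

For $p\notin S$, the ball $B_p$ lies strictly on one side of $\Sigma$. It contains no point of the other part, so $\delta_p$ is already correct for $P$. It also misses every ball $B_q$ with $q\notin S$ in the other part. Thus the edges among the points outside $S$, and their weights, are exactly those found recursively. It follows that step~3 produces $G(P)$ and step~4 produces a state. Every defect of this state is a vertex of a point of $S$ or was matched to one, so there are at most $4|S|$ defects.

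Lemmas~\ref{lem:ply} and~\ref{lem:sphere}, applied to the balls of each part, give $|S|=O(n^{1-1/d})$. The work outside the recursive calls is therefore $O(n\log^2n+n|S|)=O(n^{2-1/d})$. The subproblems are nodes of a cutting tree for $P$, so by~\eqref{eq:sum} the total time is also $O(n^{2-1/d})$.
\end{proof}

\section{Imposing a minimum radius}

Eppstein~\cite[Sec.~7]{Epp16} enforces a lower bound on the radii by passing to a different metric, and leaves open how to combine such a bound with his geometric speedup. In our formulation only the edge weights change.

\begin{corollary}
Given $\lambda$ with $0\le2\lambda\le\min_p\delta_p$, feasible radii that maximize $\sum_p r_p$ subject to $r_p\ge\lambda$ for all $p$ can be computed deterministically in time $O(n^{2-1/d})$.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} on the same graphs, with every edge weight reduced by $2\lambda$. Step~4 still gives a cover, and Lemma~\ref{lem:repair} does not depend on the signs of the weights. Output
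\[ r_p=\max\bigl\{\lambda,\ \delta_p-\lambda-\tfrac12(y(p^-)+y(p^+))\bigr\}. \]
If $r_p$ and $r_q$ both exceed $\lambda$, averaging gives $r_p+r_q\le\|p-q\|$ as before. If $r_p=\lambda$, the same inequality follows from $r_q\le\delta_q-\lambda$. Any feasible radii $r'\ge\lambda$ satisfy $r'_p\le\delta_p-\lambda$, and so define a cover $y'(p^\pm)=\delta_p-\lambda-r'_p$ for the reduced weights. The displayed inequality in the proof of Lemma~\ref{lem:radii}, with $\delta_p-\lambda$ in place of $\delta_p$, now gives $\sum_p r'_p\le\sum_p r_p$.
\end{proof}

{\small\raggedright
\begin{thebibliography}{99}

\bibitem{Cha03}
T.~M. Chan.
Polynomial-time approximation schemes for packing and piercing fat objects.
\emph{J. Algorithms} 46(2):178--189, 2003.

\bibitem{Ege31}
J.~Egerv\'ary.
Matrixok kombinatorius tulajdons\'agair\'ol.
\emph{Mat. Fiz. Lapok} 38:16--28, 1931.

\bibitem{Epp16}
D.~Eppstein.
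Maximizing the sum of radii of disjoint balls or disks.
arXiv:1607.02184, 2016.

\bibitem{EMT95}
D.~Eppstein, G.~L. Miller, and S.-H. Teng.
A deterministic linear time algorithm for geometric separators and its applications.
\emph{Fundamenta Informaticae} 22(4):309--331, 1995.

\bibitem{FMT92}
A.~M. Frieze, G.~L. Miller, and S.-H. Teng.
Separator based parallel divide and conquer in computational geometry.
\emph{Proc. 4th ACM Symp. Parallel Algorithms and Architectures (SPAA)}, 1992.

\bibitem{GSW26}
J.~Gudmundsson, Y.~Sha, and S.~Wong.
Linear time single-source shortest path algorithms in Euclidean graph classes.
\emph{Proc. Symp. Computational Geometry (SoCG)}, 2026. arXiv:2603.22948.

\bibitem{Har11}
S.~Har-Peled.
A simple proof of the existence of a planar separator.
arXiv:1105.0103, 2011.

\bibitem{HM05}
S.~Har-Peled and S.~Mazumdar.
Fast algorithms for computing the smallest $k$-enclosing circle.
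\emph{Algorithmica} 41(3):147--157, 2005.

\bibitem{HKRS97}
M.~R. Henzinger, P.~Klein, S.~Rao, and S.~Subramanian.
Faster shortest-path algorithms for planar graphs.
\emph{J. Comput. System Sci.} 55(1):3--23, 1997.

\bibitem{Kuh55}
H.~W. Kuhn.
The Hungarian method for the assignment problem.
\emph{Naval Res. Logist. Quart.} 2:83--97, 1955.

\bibitem{LT80}
R.~J. Lipton and R.~E. Tarjan.
Applications of a planar separator theorem.
\emph{SIAM J. Comput.} 9(3):615--627, 1980.

\bibitem{SW98}
W.~D. Smith and N.~C. Wormald.
Geometric separator theorems and applications.
\emph{Proc. 39th IEEE Symp. Foundations of Computer Science (FOCS)}, 1998.

\bibitem{TM09}
S.~Tazari and M.~M\"uller-Hannemann.
Shortest paths in linear time on minor-closed graph classes, with an application to Steiner tree approximation.
\emph{Discrete Appl. Math.} 157:673--684, 2009.

\bibitem{Ten91}
S.-H. Teng.
\emph{Points, Spheres, and Separators: A Unified Approach to Graph Partitioning}.
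Ph.D. thesis, Carnegie Mellon University, 1991.

\bibitem{Vai89}
P.~M. Vaidya.
An $O(n\log n)$ algorithm for the all-nearest-neighbors problem.
\emph{Discrete Comput. Geom.} 4(2):101--115, 1989.

\bibitem{Var98}
K.~R. Varadarajan.
A divide-and-conquer algorithm for min-cost perfect matching in the plane.
\emph{Proc. 39th IEEE Symp. Foundations of Computer Science (FOCS)}, 1998.

\end{thebibliography}}

\end{document}
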